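\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fqbar}{\bar{\mathbb{F}}_q}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Hn}{\mathsf{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\title{Free ideals, Noetherian induction, and Malle's conjecture for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

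\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Ellenberg, Tran and Westerland that the upper bound in the weak Malle conjecture holds over $\F_q(t)$ for large $q$, with the same power of the logarithm. Like theirs, it rests on an estimate for the Betti numbers of Hurwitz spaces. We derive this estimate from the classical chain complex of the braid group by one Noetherian induction and one filtration. No quantum algebra, higher algebra or stable range is needed.
\end{abstract}

\section{Introduction}

A separable extension $L/K$ of global fields of degree $m$ has a {\em Galois group}, which is a transitive subgroup $G$ of $S_m$, and a {\em discriminant}. Write $N_G(K,X)$ for the number of isomorphism classes of such extensions with group $G$ and discriminant at most $X$. We always assume that the characteristic of $K$ does not divide $|G|$. For $K=\F_q(t)$, the discriminant means $q^r$, where $r$ is the degree of the discriminant of the integral closure of $\F_q[t]$ in $L$.

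The {\em index} $\ind(g)$ of $g\in S_m$ is $m$ minus the number of orbits of $g$. Put $a(G)=(\min_{g\in G\setminus\{1\}}\ind(g))^{-1}$. Malle made the following prediction, originally for number fields.

\begin{conj}[\cite{malle}]
For every $\epsilon>0$, one has $X^{a(G)}\ll N_G(K,X)\ll X^{a(G)+\epsilon}$ as $X\to\infty$.
\end{conj}

The conjecture is known for abelian groups \cite{wright} and for $S_3$, $S_4$ and $S_5$ \cite{dw,bsw}, among others. Over $\F_q(t)$, Ellenberg, Venkatesh and Westerland \cite{evw} showed how to approach such counts through the homology of Hurwitz spaces. Ellenberg, Tran and Westerland \cite{etw} then proved the upper bound for every $G$ and all large $q$. For large $q$, Landesman and Levy \cite{ll} have since found the exact order of growth, Santens \cite{santens} has found the leading constant in many cases, and Ma \cite{ma} has bounded secondary terms. These refinements depend on homological stability theorems.

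Our aim is an elementary proof of the main theorem of \cite{etw}.\footnote{It is stated there for $X>0$. Below $X=2$ there is nothing to count except the constant field extension, which has discriminant $1$ and would violate the inequality at $X=1$. Theorem~\ref{th:general} covers all $X\geq1$.}

\begin{thm}\label{th:main}
Let $m\geq2$ and let $G\leq S_m$ be transitive. There exist $C(G)$, $Q(G)$ and $e(G)$ such that
\[
N_G(\F_q(t),X)\leq C(G)\,X^{a(G)}(\log X)^{e(G)}
\]
whenever $q>Q(G)$ is prime to $|G|$ and $X\geq2$.
\end{thm}

We also prove the general form \cite[Theorem 8.8]{etw}, which allows restricted local monodromy and generalized discriminants; this is Theorem~\ref{th:general}. The exponent is the one obtained there: $e(G)=d-1$, where $d<|G|$ is the Gelfand--Kirillov dimension of the ring of components $R$ of section~\ref{ss:ring}.

\subsection{Sketch of proof: arithmetic geometry}

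Let $c\subseteq G\setminus\{1\}$ be a nonempty union of conjugacy classes, and write ${}^gh=ghg^{-1}$. The braid group $B_n$ acts on the set $c^n$ of words of length $n$ by the {\em Hurwitz moves}
\[
\sigma_i(g_1,\dots,g_n)=(g_1,\dots,g_{i-1},{}^{g_i}g_{i+1},g_i,g_{i+2},\dots,g_n).
\]
The corresponding covering of the configuration space $\Conf_n(\C)=K(B_n,1)$ is a {\em Hurwitz space}. Its Betti numbers are
\[
b_j(n)=\dim H_j(B_n;\Q[c^n]),
\]
and we put $p(n)=\max_{k\leq n}b_0(k)$. This function grows polynomially.

An extension of $\F_q(t)$ with $n$ branch points and local monodromy in $c$ gives a rational point on a Hurwitz scheme. By the trace formula and Deligne's bounds, there are at most $q^n\sum_j b_j(n)q^{-j/2}$ such points. This reduction, which follows \cite{evw,etw}, is carried out in section~\ref{s:malle}. It leaves us with the following estimate, whose proof occupies sections 2--7 of \cite{etw}.

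\begin{thm}\label{th:betti}
There is a constant $E=E(G,c)$ such that $b_j(n)\leq p(n)E^j$ for all $j,n\geq0$.
\end{thm}

\subsection{Sketch of proof: topology and algebra}

The cellular chains of all the Hurwitz spaces form a differential graded algebra $A$, which is free as an algebra and has $H_0(A)=R$. The higher homology of $A$ is that of the ideal $J=\ker(A\to R)$. We make two observations.

First, $J$ is a free left $A$-module. Its homology is therefore no larger than $H_*(A)\otimes H_*(\bar J)$, where $\bar J$ is its complex of generators. Since $H_0(\bar J)=0$, this bounds each Betti number by those of lower degree.

Second, in positive degrees $\bar J$ is the value at $R$ of an exact functor $\KK$ from $R$-modules to complexes. The ring $R$ is finite over a central subring whose generators act by zero on the higher homology of every $\KK(M)$. Noetherian induction on $M$ then gives $\dim H_j(\KK(M))=O(|c|^j)$. The induction treats all $j$ at once, and that is the source of the uniformity in Theorem~\ref{th:betti}.

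For comparison, the proof in \cite{etw} passes from a quantum shuffle algebra to its Nichols subalgebra by three spectral sequences. It then analyzes a two-sided Koszul complex, and proves a vanishing theorem using multicomplexes and the subgroup lattice of $G$. The shortest alternative we know is the first step of Landesman and Levy \cite[\S3]{ll}, which builds on \cite{rw}. They take iterated cofibers of central operators on the chain algebra, in the sense of higher algebra, and prove a linear vanishing range for the result. This leads to a bound with a polynomial of degree $|c|-1$ in place of $p(n)$. The argument here uses centrality only in the ordinary ring $R$, does not have to establish a vanishing range, and gives $p(n)$ directly. Its only homological tools are the long exact sequence and the K\"unneth formula.

\subsection{Further questions}

The Noetherian induction does not supply a value of $Q(G)$, whereas the method of \cite{ll} is effective. Can it be replaced by an explicit filtration of $R$ that gives a good value? It would also be interesting to reach the sharp power of $\log X$ found in \cite{ll} by equally elementary means. We prove neither that refinement nor any lower bound.

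\subsection{Acknowledgements}

Several ingredients are borrowed. The idea of mapping a cobar complex onto $R$ and exploiting the freeness of the kernel comes from \cite[\S6]{etw}, where it is applied to the Nichols algebra and to the filtration by powers of the kernel. Up to truncation and conventions, $\KK(M)$ is the Koszul-like complex of \cite[\S4]{evw}, and Lemma~\ref{le:null} is a variant of the null-homotopies there and in \cite[\S7.4]{etw}. Lemma~\ref{le:ring} appears in Bianchi--Miller \cite[\S3]{bm}, and its pigeonhole argument goes back to Conway--Parker and Fried--V\"olklein \cite{fv}. Bianchi and Miller use Noetherianity to prove polynomial growth of $b_j(n)$ for each fixed $j$, without control of the dependence on $j$.

What we believe to be new is the use of the one-sided quotient $\bar J$, which makes the Nichols algebra unnecessary, and the induction in Proposition~\ref{pr:koszul}, which replaces the vanishing theorems.

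\section{Algebra from braid groups}\label{s:algebra}

Fix a finite group $G$ and a nonempty conjugation-invariant subset $c\subseteq G\setminus\{1\}$. Vector spaces and unadorned tensor products are over $\Q$. A {\em word} $u$ is a finite sequence in $c$. We write $|u|$ for its length, and ${}^gu$ for the result of conjugating each of its letters by $g$.

\subsection{The ring of components}\label{ss:ring}

\begin{defn}
Let $R$ be the $\Q$-algebra with generators $[g]$ for $g\in c$, each of {\em weight} $1$, and relations $[g][h]=[{}^gh][g]$.
\end{defn}

The relations are the Hurwitz moves. So the weight $n$ part of $R$ has the set of $B_n$-orbits on $c^n$ as a basis, and its dimension is $b_0(n)$.

\begin{lem}\label{le:ring}
The elements $z_g=[g]^{|G|}$ are central, and $R$ is a finitely generated module over $\Q[z_g:g\in c]$. In particular $R$ is left Noetherian.
\end{lem}

\begin{proof}
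Moving $z_g$ past $[h]$ conjugates $h$ by $g^{|G|}=1$, so $z_g$ is central. A word of length at least $|G||c|$ contains $|G|$ copies of some letter $g$. Move these to the right end, rightmost first. A letter moving to the right is unchanged, and so is everything to its left. The word therefore equals a shorter word times $z_g$ in $R$. Hence the words of length less than $|G||c|$ generate.
\end{proof}

By Hilbert's theorem, on each residue class modulo $|G|$ the function $b_0(n)$ is eventually a polynomial of degree less than $|c|$. Let $d-1$ be the largest of these degrees. Then $\sum_{k\leq n}b_0(k)\asymp n^d$, so $d$ is the Gelfand--Kirillov dimension of $R$. We have $1\leq d\leq|c|$, and for some $C_0=C_0(G,c)$,
\begin{equation}\label{eq:poly}
p(n)\leq C_0(n+1)^{d-1}\qquad(n\geq0).
\end{equation}

\subsection{The cellular chain algebra}

Our one topological input is the standard finite complex for the braid group. It is dual to the cell decomposition of Fox--Neuwirth and Fuks \cite{fn,fuks}; for arbitrary coefficients see Salvetti and De Concini--Salvetti \cite{salvetti,dcs}.

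For $T\subseteq\{1,\dots,n-1\}$, let $S_T\leq S_n$ be generated by the transpositions $(i,i+1)$ with $i\in T$. For $\tau\in S_n$, let $\tilde\tau\in B_n$ be obtained from a reduced expression for $\tau$ by replacing each $(i,i+1)$ with $\sigma_i$.

\begin{thm}[\cite{salvetti,dcs}]\label{th:salvetti}
For a left $\Q B_n$-module $L$, the groups $H_*(B_n;L)$ are the homology of the complex $\bigoplus_T e_T\otimes L$, where $e_T$ has degree $|T|$ and
\[
\partial(e_T\otimes x)=\sum_{i\in T}(-1)^{|T\cap[1,i]|}\sum_\tau\sgn(\tau)\,e_{T\setminus\{i\}}\otimes\tilde\tau x.
\]
Here $\tau$ runs over the shortest representatives of the cosets $S_{T\setminus\{i\}}\tau$ in $S_T$.
\end{thm}

As in \cite[\S3]{etw}, we assemble these complexes for $L=\Q[c^n]$ into an algebra. Given a word $u$ and a set $I$ of positions in it, bring the letters in $I$ to the right end by Hurwitz moves, rightmost first. Write the result as $u'_Iu''_I$, where $u''_I$ is the subword of $u$ indexed by $I$. Let $\sgn(I)$ be the sign of the underlying permutation.

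\begin{defn}
Let $W$ be the vector space with a basis element $[u]$, of {\em weight} $|u|$ and {\em degree} $|u|-1$, for each nonempty word $u$. Let $A=\bigoplus_{i\geq0}W^{\otimes i}$ be its tensor algebra. Define $\partial$ on $A$ by
\begin{equation}\label{eq:diff}
\partial[u]=\sum_{0<|I|<|u|}(-1)^{|u'_I|}\sgn(I)\,[u'_I][u''_I]
\end{equation}
and the Leibniz rule $\partial(ab)=(\partial a)b+(-1)^{\deg a}a\,\partial b$.
\end{defn}

The map $\partial$ preserves weight and lowers degree by one. We write $A_j$ for the part of degree $j$, $A(n)$ for the part of weight $n$, and $A^+$ for the part of positive weight, and similarly for other bigraded spaces.

\begin{prop}
$A(n)$ is a chain complex with homology $H_*(B_n;\Q[c^n])$.
\end{prop}

\begin{proof}
Identify a monomial $[u_1]\cdots[u_k]$ of weight $n$ with $e_T\otimes u_1\cdots u_k$, where $i\in T$ when positions $i$ and $i+1$ lie in the same block $u_l$. Removing $i$ from $T$ cuts that block in two. The shortest coset representatives are the permutations that move a subset $I$ of the block into its right-hand piece, preserving the order of $I$ and of its complement. The lift of such a permutation replaces $u=u_l$ by $u'_Iu''_I$. Finally,
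\[
|T\cap[1,i]|=\deg([u_1]\cdots[u_{l-1}])+|u'_I|.
\]
So $\partial$ is the differential of Theorem~\ref{th:salvetti}.
\end{proof}

Since $\partial[gh]=[{}^gh][g]-[g][h]$, we have $H_0(A)=R$. The resulting surjection of algebras $A\to R$ kills $[u]$ whenever $|u|\geq2$. We use it to regard $R$-modules as differential graded $A$-modules concentrated in degree $0$.

\section{Bounding the homology of Hurwitz spaces}\label{s:bound}

In this section we prove Theorem~\ref{th:betti}. Both steps use the fact that multiplication $W\otimes A\to A^+$ is bijective.

\subsection{The Koszul complex}

\begin{defn}
For a left $R$-module $M$, let $\KK(M)$ be the chain complex $A^+\otimes_AM$.
\end{defn}

As a graded vector space, $\KK(M)=W\otimes M$. Thus $\KK$ is an exact functor, and $\KK(M)_j$ is a sum of $|c|^{j+1}$ copies of $M$. Only the terms of \eqref{eq:diff} with $|I|=1$ survive in $\KK(M)$, so for $j\geq1$,
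\begin{equation}\label{eq:koszul}
\partial([g_0\cdots g_j]\otimes x)=\sum_{i=0}^j(-1)^i\,[g_0\cdots g_{i-1}\,{}^{g_i}(g_{i+1}\cdots g_j)]\otimes[g_i]x.
\end{equation}

\begin{lem}\label{le:null}
For $g\in c$ and $j\geq1$, the endomorphism $z_g$ of $M$ induces zero on $H_j(\KK(M))$.
\end{lem}

\begin{proof}
Define linear maps on $\KK(M)$ by
\[
s([u]\otimes x)=[gu]\otimes x,\qquad\theta([u]\otimes x)=[{}^gu]\otimes[g]x.
\]
Separating the term $i=0$ in \eqref{eq:koszul} gives $\partial s=\theta-s\partial$ in positive degrees. So $\theta$ sends cycles of positive degree to boundaries. The same is then true of $\theta^{|G|}=1\otimes z_g$.
\end{proof}

\begin{prop}\label{pr:koszul}
For each finitely generated left $R$-module $M$ there is a constant $D>0$ such that $\dim H_j(\KK(M))\leq D|c|^j$ for all $j\geq1$.
\end{prop}

\begin{proof}
Call $M$ {\em good} if the conclusion holds. Finite-dimensional modules are good. By the long exact sequence, so is any extension of two good modules.

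Suppose some finitely generated $M$ is not good. Since $R$ is Noetherian, we may replace $M$ by a quotient and assume that $M/M'$ is good for every submodule $M'\neq0$. As $M$ is infinite-dimensional, Lemma~\ref{le:ring} gives $zM\neq0$ for some $z=z_g$. Hence $M/zM$ is good.

If $z$ is not injective on $M$, then $zM\cong M/\ker z$ is also good, and so $M$ is good. If $z$ is injective, the sequence $0\to M\xrightarrow{z}M\to M/zM\to0$ is exact. By Lemma~\ref{le:null} it embeds $H_j(\KK(M))$ in $H_j(\KK(M/zM))$ for all $j\geq1$, and again $M$ is good. Both cases are contradictions.
\end{proof}

\subsection{Filtering the kernel}

Let $J=\ker(A\to R)$ and $\bar J=J/A^+J$. Since $\KK(R)=A^+\otimes_A(A/J)=A^+/A^+J$, we have exact sequences of complexes
\[
0\to J\to A\to R\to0,\qquad 0\to\bar J\to\KK(R)\to R^+\to0.
\]
Both quotients are concentrated in degree $0$. Moreover $J_0=\partial A_1=\partial J_1$. Therefore
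\begin{equation}\label{eq:J}
H_0(\bar J)=0,\qquad H_j(J)=H_j(A),\qquad H_j(\bar J)=H_j(\KK(R))\qquad(j\geq1).
\end{equation}

The next proof begins with the graded case of Cohn's theorem \cite{cohn} that one-sided ideals of a free algebra are free.

\begin{prop}\label{pr:free}
In each weight and degree, the dimension of $H_*(J)$ is at most that of $H_*(A)\otimes H_*(\bar J)$.
\end{prop}

\begin{proof}
We have $A^+J=WJ\cong W\otimes J$. Choose a bigraded complement $Y$, so that $J=Y\oplus(W\otimes J)$ and $Y\cong\bar J$. Substitute this decomposition into itself repeatedly. Since $W$ has positive weight, the process stops in each weight, and shows that multiplication $A\otimes Y\to J$ is bijective.

Filter $J$ by the subcomplexes
\[
F^k=\sum_{l\geq k}A(l)J=\bigoplus_{l\geq k}A(l)\otimes Y.
\]
Multiplication induces a bijection $A(k)\otimes\bar J\to F^k/F^{k+1}$, which is a chain map by the Leibniz rule. The filtration is finite in each weight. By the long exact sequences and the K\"unneth formula, $H_*(J)$ is thus no larger in any weight and degree than
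\[
\bigoplus_kH_*(F^k/F^{k+1})=H_*(A)\otimes H_*(\bar J).\qedhere
\]
\end{proof}

\subsection{The proof of Theorem~\ref{th:betti}}

Let $D$ be the constant of Proposition~\ref{pr:koszul} for $M=R$, and put $E=(D+1)|c|$. We show by induction on $j$ that $b_j(n)\leq p(n)E^j$ for all $n$. For $j=0$ this follows from the definition of $p$. For $j\geq1$, Proposition~\ref{pr:free} and \eqref{eq:J} give
\[
b_j(n)\leq\sum_{i=1}^j\sum_{k=0}^n b_{j-i}(k)\,\dim H_i(\KK(R))(n-k).
\]
By induction $b_{j-i}(k)\leq p(k)E^{j-i}\leq p(n)E^{j-i}$. Proposition~\ref{pr:koszul} bounds the dimension of $H_i(\KK(R))$ summed over all weights. Hence
\[
b_j(n)\leq p(n)\sum_{i=1}^jE^{j-i}D|c|^i=p(n)E^j\sum_{i=1}^j\frac{D}{(D+1)^i}\leq p(n)E^j.
\]
This completes the proof. \qed

\section{Counting extensions of function fields}\label{s:malle}

It remains to turn Theorem~\ref{th:betti} into a count. The method is that of \cite[\S7]{evw} and \cite[\S8]{etw}. We allow disconnected covers from the start, so that extensions which enlarge the constant field need no separate treatment.

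\subsection{Hurwitz schemes}

Let $\Conf_n$ be the scheme of monic squarefree polynomials of degree $n$, and let $\Omega$ be an algebraically closed field in which $|G|$ is invertible.

\begin{defn}
A {\em $G$-cover of $\A^1_\Omega$ with $n$ branch points} consists of a configuration $\Sigma\in\Conf_n(\Omega)$ and a $G$-conjugacy class of continuous homomorphisms $\psi:\pi_1(\A^1_\Omega\setminus\Sigma)\to G$ that are nontrivial on inertia at each point of $\Sigma$. We do not require $\psi$ to be surjective.
\end{defn}

On an inertia group at $y\in\Sigma$, the map $\psi$ factors through the tame quotient $\mu_{|G|}(\Omega)$. Fix a generator $\zeta$ of this group. Its image $g_y\in G$, defined up to conjugacy, is the {\em local monodromy} at $y$. The cover has {\em type $c$} if every $g_y$ lies in $c$.

We use three standard facts.

\begin{enumerate}
\item[(a)] {\em Moduli} (\cite[Theorem 4.11]{romagnywewers}; see also \cite[\S\S7.3--7.4]{evw}). For $n\geq1$ there is a finite \'etale cover $\Hn_n\to\Conf_n$ over $\Z[1/|G|]$ whose $\Omega$-points correspond, $\Aut(\Omega)$-equivariantly, to the $G$-covers of $\A^1_\Omega$ with $n$ branch points. Over $\Z[1/|G|,\zeta]$, the covers of type $c$ form an open and closed subscheme $\Hn_n^c$. For $\zeta=e^{2\pi i/|G|}$, the space $\Hn_n^c(\C)$ is the covering of $\Conf_n(\C)$ attached to the $B_n$-set $c^n/G$, where $G$ acts by simultaneous conjugation.

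\item[(b)] {\em Comparison} (\cite[Lemma 7.6 and Proposition 7.7]{evw}). Let $\Lambda$ be a Henselian discrete valuation ring with fraction field of characteristic $0$, and let $\ell>n$ be a prime invertible in $\Lambda$. For any finite \'etale cover of $\Conf_{n,\Lambda}$, the geometric special and generic fibers have isomorphic cohomology with coefficients in $\Z/\ell$.

\item[(c)] {\em Point counting} (the trace formula, Poincar\'e duality and \cite{deligne}). If $Z/\F_q$ is a smooth variety of pure dimension $n$ and $\ell\nmid q$, then
\[
|Z(\F_q)|\leq\sum_jq^{n-j/2}\dim H^j(Z_{\Fqbar},\Q_\ell).
\]
\end{enumerate}

The reference for (a) constructs coarse moduli schemes of connected covers of $\P^1$, with no hypothesis on the center of the group. To obtain $\Hn_n$, pull these back along $\Sigma\mapsto\Sigma$ and $\Sigma\mapsto\Sigma\cup\{\infty\}$, take the disjoint union of both pullbacks over all subgroups of $G$, and divide by the conjugation action of $G$. The quotient is again finite \'etale, and its geometric fibers are the sets of orbits. The reference for (b) gives an $S_n$-equivariant isomorphism after pullback to the ordered configuration space, and one takes invariants.

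\subsection{Covers with a given number of branch points}

Let $q$ be prime to $|G|$, and fix $\zeta\in\Fqbar$ as above. Let $\Gamma$ be the absolute Galois group of $\F_q(t)$, and let $\bar\Gamma\leq\Gamma$ be that of $\Fqbar(t)$. A continuous homomorphism $\phi:\Gamma\to G$ restricts on $\bar\Gamma$ to a $G$-cover of $\A^1_{\Fqbar}$. By the branch points, local monodromy and type of $\phi$ we mean those of this cover.

\begin{prop}\label{pr:count}
Let $E$ be as in Theorem~\ref{th:betti}, and suppose $q>4E^2$. The number of $\phi:\Gamma\to G$ of type $c$ with $n$ branch points is at most $2|G|^2p(n)q^n$.
\end{prop}

\begin{proof}
Choose a lift $\gamma\in\Gamma$ of Frobenius. Then $\phi$ is determined by $\phi|_{\bar\Gamma}$ and $\phi(\gamma)$. If $n=0$, then $\phi|_{\bar\Gamma}$ is trivial, since $\A^1_{\Fqbar}$ has no nontrivial connected tame \'etale covers. There are then at most $|G|$ choices of $\phi$. Assume from now on that $n\geq1$.

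Conjugating the argument of $\phi|_{\bar\Gamma}$ by $\gamma$ conjugates its value by $\phi(\gamma)$. So the point of $\Hn_n(\Fqbar)$ defined by $\phi$ is $\F_q$-rational. Each point arises from at most $|G|^2$ homomorphisms: there are at most $|G|$ choices for each of $\phi|_{\bar\Gamma}$ and $\phi(\gamma)$.

Let $Z$ be the union of the connected components of $\Hn_{n,\F_q}$ that contain the point of some $\phi$ of type $c$. Each of these has a rational point, and so is geometrically connected. Hence $Z_{\Fqbar}$ is a union of components of $\Hn^c_{n,\Fqbar}$.

Let $\Lambda$ be the ring of Witt vectors of $\Fqbar$, embedded in $\C$ so that the Teichm\"uller lift of $\zeta$ maps to $e^{2\pi i/|G|}$. Choose a prime $\ell>\max(n,q)$ for which $H^*(\Hn_n^c(\C),\Z)$ has no $\ell$-torsion. By (a), (b) and universal coefficients,
\[
\dim H^j(Z_{\Fqbar},\Q_\ell)\leq\dim H^j(\Hn^c_{n,\Fqbar},\Z/\ell)=\dim H_j(B_n;\Q[c^n/G])\leq b_j(n).
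\]
The last step holds because $\Q[c^n/G]$ is a direct summand of the $B_n$-module $\Q[c^n]$. Now (c) and Theorem~\ref{th:betti} give
\[
|Z(\F_q)|\leq p(n)q^n\sum_{j\geq0}(E/\sqrt q)^j\leq2p(n)q^n.\qedhere
\]
\end{proof}

\subsection{Counting by discriminant}

Let $w:c\to\Z_{>0}$ be invariant under conjugation. The {\em $w$-discriminant} of a homomorphism $\phi$ of type $c$ is $\prod_yq^{w(g_y)}$, where $y$ runs over its branch points in $\A^1(\Fqbar)$. A {\em $G$-extension} of $\F_q(t)$ is a conjugacy class of surjections $\phi:\Gamma\to G$. Let $N_G^{c,w}(\F_q(t),X)$ count those of type $c$ with $w$-discriminant at most $X$.

\begin{thm}\label{th:general}
There are constants $C$ and $Q$, depending only on $G$ and $c$, such that for all $q>Q$ prime to $|G|$, all $w$ and all $X\geq1$,
\[
N_G^{c,w}(\F_q(t),X)\leq C\,X^a(1+\log_qX)^{d-1}.
\]
Here $a=(\min_{g\in c}w(g))^{-1}$, and $d$ is the Gelfand--Kirillov dimension of $R$.
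\end{thm}

\begin{proof}
Take $Q=4E^2$. A homomorphism with $w$-discriminant at most $X$ has at most $n_0=\lfloor a\log_qX\rfloor$ branch points. By Proposition~\ref{pr:count} and \eqref{eq:poly}, the number of these is at most
\[
2|G|^2p(n_0)\sum_{n\leq n_0}q^n\leq4|G|^2C_0\,(n_0+1)^{d-1}q^{n_0}.
\]
Finally $q^{n_0}\leq X^a$, and $n_0\leq\log_qX$ because $a\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $c=G\setminus\{1\}$ and $w=\ind$. Every degree $m$ extension with Galois group $G$ is isomorphic to the fixed field of the stabilizer of a point under some surjection $\phi:\Gamma\to G\leq S_m$. Ramification is tame, so a branch point $y$ contributes $\ind(g_y)$ to the degree of the discriminant. The discriminant of the extension is therefore the $w$-discriminant of $\phi$. Since $1+\log_qX\leq3\log X$ for $X\geq2$, Theorem~\ref{th:general} gives the result with $e(G)=d-1$.
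\end{proof}

\end{document}
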